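\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title{\bf Neumaier's theorem for regular graphs with 4 distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumaier showed that a strongly regular graph whose valency is large compared with its smallest eigenvalue is complete multipartite or comes from a Steiner system or a transversal design. We prove a theorem of this kind for all connected regular graphs with four distinct eigenvalues, with no assumption on numbers of common neighbours. If the valency exceeds a fixed power of the absolute value of the smallest eigenvalue, then the graph is the complement of a union of strongly regular graphs, the line graph of a linear hypergraph, or a twisted block graph of a nearly group divisible design. The twisted Latin Square graphs of Ge and Koolen belong to the last class. We also show that, in a primitive association scheme of large order, every relation graph with bounded smallest eigenvalue is geometric.
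\end{abstract}

\section{Introduction}
Our terminology is explained in Section 2 and otherwise follows \cite{BvM}.

The connected regular graphs with three distinct eigenvalues are the connected non-complete strongly regular graphs. When the smallest eigenvalue is fixed, almost all of them come from designs.

\begin{thm}[{cf. \cite[Theorem 5.1]{N79}}]\label{neumaier}
For each integer $\lambda\geq2$, only finitely many strongly regular graphs with smallest eigenvalue $-\lambda$ are not complete multipartite graphs, Steiner graphs or Latin Square graphs.
\end{thm}

Regular graphs with four distinct eigenvalues \cite{vD95} form the next case. They include the distance-regular graphs of diameter three and most relation graphs of three-class association schemes. Those with smallest eigenvalue at least $-2$ are covered by \cite{CGSS}. Beyond this bound, attempts to extend Theorem \ref{neumaier} have assumed that the graph is co-edge-regular.

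Tan, Koolen and Xia \cite{TKX} conjectured that, apart from very dense graphs, the large co-edge-regular examples are grids and clique extensions of strongly regular graphs. Ge and Koolen \cite{GK} refuted this with two constructions, one of which gives the twisted Latin Square graphs. Van Dam, Ge and Koolen \cite{vDGK} then showed that the level, that is, the number of values taken by the number of common neighbours of an edge, is unbounded. For level $2$ the following was recently proved by O.

\begin{thm}[{cf. \cite[Corollary 1.2]{O}}]\label{O}
Let $\lambda\geq 2$ be an integer. Let $G$ be a connected co-edge-regular graph of level $2$ with $n$ vertices, valency $k<n-2-(\lambda-1)^2/4$, four distinct eigenvalues and smallest eigenvalue at least $-\lambda$. If $n$ is large enough, then $G$ is a clique extension of a strongly regular graph, a grid, or the block graph of a resolvable Steiner system with each parallel class made into a clique.
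\end{thm}

In view of the twisted examples, it is remarked in \cite{O} that no analogue of Theorem \ref{neumaier} should be expected unless the level is restricted. We will show that there is one, and that it needs neither a bound on the level nor co-edge-regularity. The reason is that all twisting is of a single kind, which we now define.

For a matrix $X$, let $\|X\|_\infty$ be the largest sum of the absolute values of the entries in a row. The incidence matrix of a hypergraph has its rows indexed by the blocks and its columns by the points.

\begin{de}\label{twisted}
Let $\cH$ be a $t$-uniform hypergraph with incidence matrix $N$, and let $G$ be a graph on the blocks of $\cH$ with adjacency matrix $A$. We call $S:=A-NN^\top$ the \emph{twist}. For $K\geq1$, the graph $G$ is a \emph{$K$-twisted block graph} of $\cH$ if the following hold.
\begin{itemize}
\item[\rm(T1)] $S$ has exactly two distinct eigenvalues, and $\|S\|_\infty\leq K$.
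\item[\rm(T2)] $S$ maps the column space of $N$ into itself.
\item[\rm(T3)] There are an integer $\theta$ and symmetric integer matrices $M$ and $W$ with
\[N^\top N=\theta I-M+W,\]
such that $\|M\|_\infty\leq K$, the rank of $W$ and the absolute values of its entries are at most $K$, and $SN$ and $NM$ differ in at most $K$ columns.
\end{itemize}
\end{de}

The matrix $W$ has at most $(2K+1)^K$ distinct rows. So (T3) says that $\cH$ is nearly group divisible: its points fall into boundedly many classes, and the number of blocks on two points depends only on their classes, except for the pairs in a graph of bounded valency. For a $2$-design one can take $W$ to be a multiple of $J$, and for a transversal design a multiple of the adjacency matrix of a complete multipartite graph. These are the two cases that appear in Theorem \ref{neumaier}.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\lambda\geq2$ be an integer and put $K:=\lambda^C$. Let $G$ be a connected $k$-regular graph on $n$ vertices with exactly four distinct eigenvalues $k>\theta_1>\theta_2>\theta_3\geq-\lambda$. If $k\geq K^{10}$, then one of the following holds.
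\begin{enumerate}
\item The complement of $G$ is a disjoint union of connected non-complete strongly regular graphs, all with the same parameters.
\item $t:=-\theta_3$ is an integer, and $G$ is the line graph of a linear $t$-uniform hypergraph with fewer than $n/2$ points. The non-zero eigenvalues of $N^\top N$ are $k+t$, $\theta_1+t$ and $\theta_2+t$. If $N^\top N$ is non-singular, then the point graph is strongly regular.
\item For some integer $t$ with $1\leq t<-\theta_3$, the graph $G$ is a $K$-twisted block graph of a $t$-uniform hypergraph with at most $t^2\theta_1$ points. The eigenvalues of the twist are $\theta_2$ and $\theta_3$. Moreover, {\rm(T3)} holds with $\theta=\theta_1$, and $|k-t\theta_1|\leq K$.
\end{enumerate}
\end{thm}

The threshold is polynomial in $\lambda$, as it is in \cite{N79}, so the theorem applies whenever $|\theta_3|$ is at most a small fixed power of $k$. We do not optimize $C$. All three cases occur for arbitrarily large $k$. Case (ii) cannot be reduced to a list, since it contains the line graphs of all non-bipartite connected non-complete strongly regular graphs of large valency. Theorem \ref{main} also gives a converse to the construction of \cite{GK}: every graph cospectral with a clique extension of a large Latin Square graph or Steiner graph is a twisted block graph (Corollary \ref{cospectral}).

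Our method applies to association schemes with any number of classes.

\begin{thm}\label{schemes}
Let $\lambda\geq2$ be an integer. Let $G$ be a connected non-complete relation graph, with valency $k$ and smallest eigenvalue at least $-\lambda$, of a $d$-class association scheme on $n$ vertices.
\begin{enumerate}
\item If the scheme is primitive and $n\geq\lambda^{C_d}$, where $C_d$ depends only on $d$, then $G$ is geometric.
\item If $d=3$, $G$ has four distinct eigenvalues and $k\geq\lambda^{10C}$, then $G$ is geometric, or a coclique extension of a strongly regular graph, or as in Theorem \ref{main}(i).
\end{enumerate}
\end{thm}

Results of this type were known for distance-regular graphs \cite{KB} and for $2$-walk-regular graphs of fixed diameter \cite{CDKP}. The closest earlier result to case (ii) of Theorem \ref{main} that we know is that of Koolen, Yang and Yang \cite{KYY}. They obtained hypergraph structure from local conditions and applied it to graphs cospectral with $H(3,q)$, $J(v,3)$ and the $2$-clique extensions of grids.

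This paper is organized as follows. Section 2 contains the preliminaries. In Section 3 we write $A=NN^\top+S$ with $S$ sparse, following Hoffman \cite{H73} and Kim, Koolen and Yang \cite{KKY}. We then show that, if the spectrum has a gap, $S$ is obtained by rounding the part of $A$ below the gap. In Section 4 we turn this approximation into exact identities and prove Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{schemes}, examples and open problems.

\section{Definitions and Preliminaries}
\subsection{Graphs and matrices}
Graphs are finite and simple, and the eigenvalues of a graph are those of its adjacency matrix $A$. We write $e_x$ for a standard basis vector, $\one$ for the all-ones vector, $J$ for an all-ones matrix and $\chi_X$ for the characteristic vector of a set $X$. The Euclidean, $\ell_1$ and maximum norms of a vector $u$ are $|u|$, $|u|_1$ and $|u|_\infty$. The spectral norm of a matrix $X$ is $\|X\|$. If $X$ is symmetric, then $\|X\|\leq\|X\|_\infty$.

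A connected graph with at most $d+1$ distinct eigenvalues has diameter at most $d$. If it is $k$-regular, it therefore has at most $(k+1)^d$ vertices. The \emph{$s$-clique extension} and the \emph{$s$-coclique extension} of a graph have adjacency matrices $(A+I)\otimes J_s-I$ and $A\otimes J_s$.

\begin{lem}[{cf. \cite{vD95}}]\label{walk}
If $G$ is connected and regular with four distinct eigenvalues, then every polynomial in $A$ has constant diagonal.
\end{lem}
\begin{proof}
The polynomials in $A$ form a space of dimension four, with basis $I,A,A^2,J$.
\end{proof}

\subsection{Hypergraphs}
A \emph{hypergraph} consists of a set of points and a family of sets of points, called \emph{blocks}. Repeated blocks are allowed. It is \emph{$t$-uniform} if all blocks have $t$ points, and \emph{linear} if any two blocks share at most one point. In the \emph{line graph} two blocks are adjacent if they meet. In the \emph{point graph} two points are adjacent if they lie in a common block. For a linear $t$-uniform hypergraph, the line graph has adjacency matrix $NN^\top-tI$.

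\subsection{Association schemes}
All association schemes are symmetric. The relation matrices $A_0=I,A_1,\ldots,A_d$ span the \emph{Bose--Mesner algebra}, which contains every polynomial in each $A_i$. So a relation graph has at most $d+1$ distinct eigenvalues. The scheme is \emph{primitive} if the graphs of $A_1,\ldots,A_d$ are connected. A relation graph with valency $k$ and smallest eigenvalue $-t$ is \emph{geometric} if its edges can be partitioned into \emph{Delsarte cliques}, that is, cliques of order $1+k/t$.

\subsection{Large cliques}
We need the following theorem of Jin, Milojevi\'c, Tomon and Zhang.

\begin{thm}[{cf. \cite[Theorem 1.2]{JMTZ}}]\label{clique}
Let $0<\gamma<1/10$, and let $d$ be sufficiently large in terms of $\gamma$. A graph with average valency $d$ and smallest eigenvalue at least $-d^\gamma$ has a clique of order at least $d^{1-4\gamma}$.
\end{thm}

From now on $L\geq2$ is an integer and $\Lambda:=L^a$, where $a$ is a large absolute integer. We write $X=O^*(Y)$ if $|X|\leq L^cY$ for an absolute constant $c$ that \emph{does not depend on $a$}. Only finitely many such constants occur, and $a$ is chosen after all of them. Thus a quantity that is $O^*(\Lambda^{-1/4})$ is smaller than any of the fixed negative powers of $L$ with which we compare it.

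\section{Graphs with a gap in their spectrum}

Let $\cQ$ be a family of subsets of $V(G)$, and let $N$ be the matrix with columns $\chi_Q$, $Q\in\cQ$. We regard $N$ as the incidence matrix of a hypergraph whose points are the members of $\cQ$ and whose blocks are the vertices of $G$. Put $S:=A-NN^\top$. This is the special matrix of a Hoffman graph in the sense of Woo and Neumaier \cite{WN}. If $x$ lies in $t_x$ members of $\cQ$, then $S_{xx}=-t_x$.

The next lemma is a form of the structure theorem of \cite{H73,KKY}. The only new feature is that Theorem \ref{clique} replaces Ramsey's theorem, which makes the bound polynomial.

\begin{lem}\label{hoffman}
Let $G$ be a graph with smallest eigenvalue at least $-L$. There is a family $\cQ$ such that every vertex lies in at most $L$ members, two distinct members share at most $L$ vertices, and $\|S\|_\infty=O^*(1)$.
\end{lem}
\begin{proof}
Choose vectors $u_x$ with Gram matrix $A+LI$. For a non-empty set $X$ of vertices let $u_X$ be the average of the $u_x$ with $x\in X$. Then $|u_X|^2\leq1+(L-1)/|X|$. If $X$ and $Y$ partition a clique, then
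\begin{equation}\label{split}
|u_X-u_Y|^2=(L-1)\Big(\frac1{|X|}+\frac1{|Y|}\Big)\leq\frac{2L}{\min\{|X|,|Y|\}}.
\end{equation}
Call a clique \emph{big} if it has at least $100L^4$ vertices, and put $\eps:=1/(50L^2)$.

Let $B$ be a big clique and $x\notin B$. Suppose that the sets $X$ and $Y$ of neighbours and non-neighbours of $x$ in $B$ are both non-empty. Then $\langle u_x,u_X-u_Y\rangle=1$, so \eqref{split} and the Cauchy--Schwarz inequality give $\min\{|X|,|Y|\}\leq2L^2\leq\eps|B|$. Hence, for every vertex $x$, the number $\langle u_x,u_B\rangle$ is within $\eps$ of $0$ or of $1$. Let $Q(B)$ be the set of those $x$ for which it is within $\eps$ of $1$. Note that $B\subseteq Q(B)$ and $|u_B|^2\leq1+\eps$.

Let $B'$ be a second big clique. If $X:=B'\cap Q(B)$ and $Y:=B'\setminus Q(B)$ are both non-empty, then $\langle u_B,u_X-u_Y\rangle\geq1-2\eps$, and \eqref{split} gives $\min\{|X|,|Y|\}\leq4L\leq\eps|B'|$. So $\langle u_B,u_{B'}\rangle$ is within $2\eps$ of $0$ or of $1$. In the second case $|u_B-u_{B'}|^2\leq6\eps$. Then $|\langle u_x,u_B-u_{B'}\rangle|\leq\sqrt{6\eps L}<1/2$ for all $x$, and thus $Q(B)=Q(B')$.

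Let $\cQ$ be the set of all distinct sets $Q(B)$. For each $Q\in\cQ$ choose $B$ with $Q=Q(B)$ and put $c_Q:=u_B$. We have shown that $|\langle c_Q,c_{Q'}\rangle|\leq2\eps$ for $Q\neq Q'$. We now bound four quantities.

If $x$ lies in $L+1$ members, then Cauchy--Schwarz applied to $u_x$ and the sum of their vectors $c_Q$ gives $(L+1)(1-\eps)^2\leq L(1+\eps+2\eps L)$. This is false, so $t_x\leq L$.

If $Q\neq Q'$ and $X:=Q\cap Q'$ is non-empty, then
\[0\leq|u_X-c_Q-c_{Q'}|^2\leq-1+(L-1)/|X|+10\eps,\]
so $|X|\leq L$.

Let $x\in Q$, and suppose that the set $Y$ of non-neighbours of $x$ in $Q\setminus\{x\}$ is non-empty. Then $\langle u_x,c_Q-u_Y\rangle\geq1-\eps$ and $|c_Q-u_Y|^2\leq(L-1)/|Y|+3\eps$. It follows that $|Y|\leq2L^2$.

Finally, let $Z$ be the set of neighbours of $x$ that lie in no member of $\cQ$ containing $x$. It contains no big clique $B$, since $Q(B)$ would contain both $x$ and $B$. If $Z\neq\emptyset$, then $\langle u_x,u_Z\rangle=1$ gives $|u_Z|^2\geq1/L$. So the subgraph induced on $Z$ has average valency at least $|Z|/L-L$. Its smallest eigenvalue is at least $-L$, so Theorem \ref{clique} with $\gamma=1/20$ gives $|Z|=O^*(1)$.

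If $y\neq x$ and $S_{xy}\neq0$, then $y\in Z$, or $y$ is a non-neighbour of $x$ in a member containing $x$, or $y$ lies in two members containing $x$. There are $O^*(1)$ such vertices $y$, and all entries of $S$ have absolute value at most $L$.
\end{proof}

The following theorem is our main tool. It does not need regularity.

\begin{thm}\label{gap}
Let $G$ be a graph with smallest eigenvalue at least $-L$ and with no eigenvalue in the interval $(L,\Lambda)$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces for the eigenvalues in $[-L,L]$. Then $\cQ$ in Lemma \ref{hoffman} can be chosen such that:
\begin{enumerate}
\item every member of $\cQ$ has at least $\Lambda/4$ vertices;
\item $\|\Pi N\|=O^*(1)$;
\item $|Se_x-A\Pi e_x|=O^*(\Lambda^{-1/4})$ for every vertex $x$.
\end{enumerate}
In particular, $S$ is obtained from $A\Pi$ by rounding each entry to the nearest integer.
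\end{thm}
\begin{proof}
The matrix $A+LI$ is positive semidefinite with entries in $[0,L]$. So every vector $u$ satisfies
\begin{equation}\label{sparse}
\Lambda\,|(I-\Pi)u|^2\leq u^\top(A+LI)u\leq L\,|u|_1^2 .
\end{equation}
For any family with $\|S\|_\infty=O^*(1)$ we have $\|\Pi N\|^2=\|\Pi(A-S)\Pi\|=O^*(1)$. This gives (ii).

Let $Q\in\cQ$ have $r$ vertices. By (ii) and the first inequality in \eqref{sparse},
\[r=|\Pi\chi_Q|^2+|(I-\Pi)\chi_Q|^2\leq O^*(1)+r(r+L)/\Lambda.\]
Hence either $r=O^*(1)$ or $r>\Lambda/2-L\geq\Lambda/4$. Delete the members of the first kind. The conclusions of Lemma \ref{hoffman} still hold, and so (i) and (ii) hold for the new family.

Fix a vertex $x$ and put $\omega:=N^\top\Pi e_x$. By \eqref{sparse} we have $|\Pi e_x-e_x|=O^*(\Lambda^{-1/2})$. Therefore
\begin{equation}\label{omega}
|\omega|^2=e_x^\top\Pi(A-S)\Pi e_x=(A\Pi)_{xx}+t_x+O^*(\Lambda^{-1/2}).
\end{equation}
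To bound the right-hand side, consider
\[y:=e_x-\sum_{Q\ni x}\frac{\chi_Q}{|Q|}.\]
By (i) we have $|y-e_x|=O^*(\Lambda^{-1/2})$. The entry of $N^\top y$ at $Q'\in\cQ$ is $-\sum|Q\cap Q'|/|Q|$, where the sum is over the members $Q\neq Q'$ containing $x$. So $|N^\top y|_\infty\leq4L^2/\Lambda$ and $|N^\top y|_1\leq L^2$, whence $|N^\top y|^2=O^*(\Lambda^{-1})$. As $A(I-\Pi)$ is positive semidefinite,
\[(A\Pi)_{xx}+O^*(\Lambda^{-1/2})=y^\top A\Pi y\leq y^\top Ay=|N^\top y|^2+y^\top Sy=-t_x+O^*(\Lambda^{-1/2}).\]
With \eqref{omega} this shows that $|\omega|=O^*(\Lambda^{-1/4})$.

Now $A\Pi e_x=\Pi A\Pi e_x=\Pi N\omega+\Pi S\Pi e_x$. The first term has norm $O^*(\Lambda^{-1/4})$ by (ii). Applying \eqref{sparse} to $e_x$ and then to $Se_x$, we see that the second term is within distance $O^*(\Lambda^{-1/2})$ of $Se_x$. This proves (iii).
\end{proof}

\section{Regular graphs with four distinct eigenvalues}

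Throughout this section $G$ is a connected $k$-regular graph on $n$ vertices with distinct eigenvalues $k>\theta_1>\theta_2>\theta_3\geq-L$. We assume that $k\geq\Lambda$ and that no eigenvalue lies in $(L,\Lambda)$. We take $\Pi$, $\cQ$, $N$ and $S$ from Theorem \ref{gap}.

By Lemma \ref{walk} the matrix $A\Pi$ has constant diagonal. Hence so has $S$, and every vertex lies in the same number $t\leq L$ of members of $\cQ$. As $k>\|S\|_\infty$, we have $t\geq1$. Write $\cQ=\{Q_1,\ldots,Q_v\}$ and $r_p:=|Q_p|$. Counting incidences gives
\begin{equation}\label{few}
v\leq4nL/\Lambda<n/2 .
\end{equation}

\subsection{The untwisted cases}

\begin{lem}\label{dense}
If $\theta_1\leq L$, then $G$ is as in Theorem \ref{main}(i).
\end{lem}
\begin{proof}
Here $\Pi=I-J/n$, so Theorem \ref{gap}(ii) gives $r_1(n-r_1)/n=O^*(1)$. Since $r_1\geq\Lambda/4$, it follows that $n-r_1=O^*(1)$. A vertex of $Q_1$ has valency at least $r_1-\|S\|_\infty$. So the complement $\overline G$ has valency $\bar k=O^*(1)$.

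The eigenvalues of $\overline G$ are $\bar k$ and the three numbers $-1-\theta_i$. If $\overline G$ were connected, then $n\leq(\bar k+1)^3<\Lambda$, which is impossible. So $\bar k=-1-\theta_3$, and $\overline G$ has exactly three distinct eigenvalues. Each component is therefore complete or strongly regular, and some component is not complete. That component has all three eigenvalues, and none of them is $-1$. Hence no component is complete. All components have the same eigenvalues, and so the same parameters.
\end{proof}

\begin{lem}\label{line}
If $S$ is diagonal, then $G$ is as in Theorem \ref{main}(ii). This is the case if $\theta_2\geq\Lambda$.
\end{lem}
\begin{proof}
If $\theta_2\geq\Lambda$, then $A\Pi=\theta_3\Pi$. By \eqref{sparse} and Theorem \ref{gap}(iii), $Se_x$ is within distance $O^*(\Lambda^{-1/4})$ of $\theta_3e_x$. So the integer matrix $S$ is diagonal.

If $S$ is diagonal, then $A=NN^\top-tI$. So the hypergraph is linear and $G$ is its line graph. By \eqref{few} the matrix $NN^\top$ is singular, so $\theta_3=-t$, and the non-zero eigenvalues of $N^\top N$ are as stated. The vector $\rho:=N^\top\one$ satisfies $N^\top N\rho=(k+t)\rho$ and $N^\top N\one=t\rho$. If $N^\top N$ is non-singular, then $\rho$ is therefore constant. In that case the point graph is connected and regular with three distinct eigenvalues.
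\end{proof}

In the next two subsections we assume that $\theta_2\leq L$, that $\theta:=\theta_1\geq\Lambda$, and that $S$ is not diagonal. We put $f(X):=(X-\theta_2I)(X-\theta_3I)$, and we let $R$ be the column space of $N$.

\subsection{The twist}

\begin{pro}\label{twoeig}
The distinct eigenvalues of $S$ are $\theta_2$ and $\theta_3$. Moreover, $\theta$ is an integer and $t<-\theta_3$.
\end{pro}
\begin{proof}
By Theorem \ref{gap}(iii) we have $|(S-A\Pi)u|=O^*(\Lambda^{-1/4}|u|_1)$ for every $u$. Taking $u=e_x$ and $u=Se_x$ gives $|f(S)e_x-f(A\Pi)e_x|=O^*(\Lambda^{-1/4})$. Also $f(A\Pi)=\theta_2\theta_3(I-\Pi)$. So by \eqref{sparse} all entries of $f(S)$ are $O^*(\Lambda^{-1/4})$.

Choose $x\neq y$ with $\sigma:=S_{xy}\neq0$, and put $\alpha:=(S^2)_{xy}/\sigma$. Then $\alpha=\theta_2+\theta_3+O^*(\Lambda^{-1/4})$. So all entries of $S^2-\alpha S+\theta_2\theta_3I$ are $O^*(\Lambda^{-1/4})$. The entries of $S^2-\alpha S$ lie in $\sigma^{-1}\mathbb Z$, and $|\sigma|\leq L$. It follows that $S^2-\alpha S+\beta I=0$ for some rational number $\beta$.

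Thus $S$ has exactly two distinct eigenvalues $\sigma_2>\sigma_3$. Both are $O^*(1)$, and their sum and product are rational. The $(x,x)$-entry of the quadratic equation gives
\[(\sigma_2+t)(-t-\sigma_3)=\sum_{w\neq x}S_{xw}^2\geq1.\]
Both factors are positive, since their sum is positive. Both are $O^*(1)$, and so their reciprocals are also $O^*(1)$. As $\tr S=-nt$, the multiplicities of $\sigma_2$ and $\sigma_3$ are
\[n\,\frac{-t-\sigma_3}{\sigma_2-\sigma_3}\qquad\text{and}\qquad n\,\frac{\sigma_2+t}{\sigma_2-\sigma_3}.\]
By the first inequality in \eqref{few}, both exceed $v$. So each eigenspace of $S$ contains a non-zero vector of $\ker N^\top$, and on this kernel $A$ and $S$ agree. Hence $\sigma_2$ and $\sigma_3$ are eigenvalues of $A$. They are smaller than $\Lambda$, so they equal $\theta_2$ and $\theta_3$. In particular $t<-\theta_3$.

Finally, the minimal polynomial of $A$ has integer coefficients, so $k+\theta+\theta_2+\theta_3$ is an integer. Thus the algebraic integer $\theta$ is rational.
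\end{proof}

\begin{pro}\label{invariant}
The space $R$ is invariant under $S$ and under $A$, and it contains the eigenspaces of $A$ for $k$ and $\theta$.
\end{pro}
\begin{proof}
The matrix $f(A)$ is positive semidefinite. Let $u\in R^\perp=\ker N^\top$. Then $Au=Su$, so $u^\top f(A)u=u^\top f(S)u=0$. Hence
\[0=f(A)u=NN^\top Su+f(S)u=NN^\top Su,\]
which gives $Su\in R^\perp$. So $R^\perp$ and $R$ are invariant under $S$, and hence under $A=NN^\top+S$. As $f(A)$ vanishes on $R^\perp$, the last statement follows.
\end{proof}

\subsection{The hypergraph}

The matrices $N^\top N$ and $NN^\top=A-S$ have the same non-zero eigenvalues. By Weyl's inequalities, the largest eigenvalue of $N^\top N$ is $k+O^*(1)$ and the second largest is $\theta+O^*(1)$. In particular $v\geq2$. Every other eigenvalue is $\theta+O^*(1)$ or $O^*(1)$. Let $z$ be the number of eigenvalues of the last kind, counted with multiplicity and including zeros.

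Put $U:=\Pi R$. By Proposition \ref{invariant} we have $U\subseteq R$ and
\begin{equation}\label{image}
(A-\theta I)R\subseteq\langle\one\rangle+U .
\end{equation}
By Theorem \ref{gap}(ii), $u^\top NN^\top u=O^*(|u|^2)$ for $u\in U$. The eigenvalues of $NN^\top$ on $R$ are the non-zero eigenvalues of $N^\top N$. So the Courant--Fischer theorem gives $\dim U\leq z$.

\begin{lem}\label{sizes}
We have $r_p=\theta+O^*(1)$ for all $p$, and $k=t\theta+O^*(1)$.
\end{lem}
\begin{proof}
Let $\chi:=\chi_{Q_p}$. By Theorem \ref{gap}(ii),
\[r_p^2\geq\chi^\top A\chi\geq\theta r_p-(\theta+L)|\Pi\chi|^2=\theta r_p-O^*(\theta).\]
As $r_p\geq\Lambda/4$, this gives first $r_p\geq\theta/2$ and then $r_p\geq\theta-O^*(1)$.

For $p\neq q$, both eigenvalues of the principal submatrix of $N^\top N$ on $\{p,q\}$ are at least $\min\{r_p,r_q\}-L$. By interlacing, $\min\{r_p,r_q\}\leq\theta+O^*(1)$. So $r_p=\theta+O^*(1)$ for all $p$, with at most one exception, say $p=1$.

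The row sums of $A=NN^\top+S$ show that every vertex $x$ satisfies
\[k=\sum_{p:\,x\in Q_p}r_p+O^*(1).\]
Taking $x\in Q_2\setminus Q_1$ gives $k=t\theta+O^*(1)$. Taking $x\in Q_1$ then gives $r_1=\theta+O^*(1)$.
\end{proof}

\begin{lem}\label{rank}
We have $z\leq(t-1)^3$ and $v\leq t^2\theta$.
\end{lem}
\begin{proof}
Let $X$ be obtained from $N^\top N$ by setting the diagonal to zero. Its entries are non-negative integers, and its row $p$ has sum $(t-1)r_p$. By Lemma \ref{sizes}, one eigenvalue of $X$ is $(t-1)\theta+O^*(1)$, another $z$ are $-\theta+O^*(1)$, and the rest are $O^*(1)$.

If $t=1$, then $X=0$, so $z=0$ and $U=0$. By \eqref{image}, $(A-\theta I)\chi_{Q_p}$ is a constant vector. Its entries equal $(k-\theta)r_p/n$, which is therefore a positive integer. Summing over $p$ gives $v\leq k-\theta=O^*(1)$.

Let $t\geq2$. Since $\tr X^2$ is at least the sum of the entries of $X$,
\[(t-1)v\big(\theta-O^*(1)\big)\leq\big((t-1)^2+z\big)\big(\theta+O^*(1)\big)^2+O^*(v).\]
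Hence
\begin{equation}\label{points}
v\leq\big(1+O^*(\theta^{-1})\big)\,\frac{(t-1)^2+z}{t-1}\,\theta .
\end{equation}
Using this bound on $v$ we find
\[0\leq\tr X^3=\big((t-1)^3-z\big)\theta^3+O^*\big((z+1)\theta^2\big).\]
If $z>(t-1)^3$, then $z-(t-1)^3\geq(z+1)/((t-1)^3+2)$, and the right-hand side is negative. So $z\leq(t-1)^3$. Now \eqref{points} gives $v\leq(1+O^*(\theta^{-1}))\,t(t-1)\theta\leq t^2\theta$.
\end{proof}

Let $M$ be obtained from $N^\top SN/\theta$ by rounding each entry to the nearest integer, with ties rounded towards zero. Then $M$ is symmetric. Rounding at most doubles absolute values, and $\|N^\top SN\|_\infty=O^*(\theta)$. So $\|M\|_\infty=O^*(1)$.

\begin{pro}\label{intertwine}
The matrix $Y:=SN-NM$ has only $O^*(1)$ non-zero columns.
\end{pro}
\begin{proof}
Put $b_p:=SNe_p$. By Proposition \ref{invariant} this is an integer vector in $R$. Its entries are $O^*(1)$ and $|b_p|=O^*(\theta^{1/2})$. Since $\Pi b_p\in U$ and $\|N\|^2=O^*(\theta)$, we have
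\[\sum_p|\Pi b_p|^2\leq\dim U\cdot\|SN\|^2=O^*(\theta).\]
Put $\eta:=1/(14t)$, and call $p$ \emph{good} if $|\Pi b_p|\leq\eta\sqrt\theta$. All but $O^*(1)$ points are good. Let $p$ be good.

We first show that column $p$ of $N^\top SN/\theta$ is close to an integer vector. Write $(I-\Pi)b_p=Aw$ with $\Pi w=0$. Then $|w|\leq|b_p|/\theta$. So $\omega:=N^\top w$ and $Sw$ have norm $O^*(1)$, and
\[b_p=\Pi b_p+N\omega+Sw.\]
For any point $q$, Cauchy--Schwarz gives
\[\sum_{x\in Q_q}\big((N\omega)_x-\omega_q\big)^2\leq t\sum_{q'\neq q}|Q_q\cap Q_{q'}|\,\omega_{q'}^2=O^*(1).\]
So the restriction of $b_p$ to $Q_q$ is within distance $\eta\sqrt\theta+O^*(1)\leq2\eta\sqrt{r_q}$ of the constant vector with entries $\omega_q$. As $b_p$ is integral, $\omega_q$ is within $2\eta$ of an integer. The mean $(N^\top SN)_{qp}/r_q$ of $b_p$ on $Q_q$ is within $2\eta$ of $\omega_q$. By Lemma \ref{sizes} it follows that
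\[|(N^\top SN-\theta M)e_p|_\infty\leq5\eta\theta.\]

Now let $y_p:=Ye_p$, an integer vector in $R$. The entries of $N^\top N-\theta I$ are $O^*(1)$, and
\[N^\top y_p=(N^\top SN-\theta M)e_p-(N^\top N-\theta I)Me_p.\]
So $|N^\top y_p|_\infty\leq6\eta\theta$. By integrality, $|N^\top y_p|_1\leq t|y_p|_1\leq t|y_p|^2$. Therefore
\[\theta\,|(I-\Pi)y_p|^2\leq y_p^\top(A+LI)y_p=|N^\top y_p|^2+O^*(|y_p|^2)\leq7\eta t\theta\,|y_p|^2=\tfrac12\theta\,|y_p|^2 .\]
Thus $|\Pi y_p|^2\geq|y_p|^2/2$, where $\Pi y_p$ is the orthogonal projection of $y_p$ onto $U$.

Each row of $Y$ has $O^*(1)$ non-zero entries. So every unit vector $u$ satisfies
\[\sum_{p:\,y_p\neq0}\frac{\langle y_p,u\rangle^2}{|y_p|^2}\leq\sum_p\ \sum_{x:\,Y_{xp}\neq0}u_x^2=O^*(1).\]
Sum this over an orthonormal basis of $U$. Each good $p$ with $y_p\neq0$ contributes at least $1/2$ to the left-hand side. As $\dim U\leq(t-1)^3$, there are $O^*(1)$ such points.
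\end{proof}

\begin{pro}\label{design}
The matrix $W:=N^\top N+M-\theta I$ is a symmetric integer matrix whose entries and rank are $O^*(1)$.
\end{pro}
\begin{proof}
The statement on the entries follows from Proposition \ref{twoeig} and Lemma \ref{sizes}. We have $NW=(A-\theta I)N-Y$. By \eqref{image} and Proposition \ref{intertwine}, the rank of $NW$ is at most $1+z+O^*(1)$. The kernel of $N$ has dimension at most $z$, and $z\leq(t-1)^3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $C:=a^3/10$, so that $k\geq\lambda^{a^3}$. For $L=\lambda,\lambda^a,\lambda^{a^2}$ the three intervals $(L,L^a)$ are disjoint, and they contain neither $k$ nor $\theta_3$. So one of them contains no eigenvalue of $G$. For this $L$ the assumptions of this section hold. A quantity that is $O^*(1)$ is at most $\lambda^{ca^2}$, which is at most $K$ when $a\geq10c$.

If $\theta_1\leq L$, then Lemma \ref{dense} gives (i). If $S$ is diagonal, and in particular if $\theta_2\geq\Lambda$, then Lemma \ref{line} gives (ii). In the remaining case, Proposition \ref{twoeig} gives (T1), Proposition \ref{invariant} gives (T2), and Propositions \ref{intertwine} and \ref{design} give (T3). The other statements in (iii) are contained in Proposition \ref{twoeig} and Lemmas \ref{sizes} and \ref{rank}. \qed

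\section{Applications and examples}

\subsection{Proof of Theorem \ref{schemes}}
We begin with two remarks. First, the matrix $S$ of Theorem \ref{gap} is the entrywise rounding of a polynomial in $A$. So it lies in the Bose--Mesner algebra, and it vanishes on every relation of valency greater than $\|S\|_\infty$.

Second, suppose that $A=NN^\top-tI$, where $N$ has fewer than $n$ columns. Then $-t$ is the smallest eigenvalue of $G$, and the sets $Q\in\cQ$ are cliques that partition the edges. The projection $E$ onto $\ker N^\top$ is a polynomial in $A$. So it has a constant value $\eps_0>0$ on the diagonal and a constant value $\eps_1$ on the edges. From $AE=-tE$ we get $k\eps_1=-t\eps_0$, and from $\chi_Q^\top E\chi_Q=0$ we get $\eps_0+(|Q|-1)\eps_1=0$. Hence $|Q|=1+k/t$, and $G$ is geometric.

(i) Take $C_d:=d(a^d+1)$. Each non-trivial relation graph is connected and has at most $d+1$ distinct eigenvalues. So its valency is at least $n^{1/d}-1\geq\lambda^{a^d}$. Apart from $k$ and the smallest eigenvalue, $G$ has at most $d-1$ distinct eigenvalues. Hence, for some $L=\lambda^{a^i}$ with $0\leq i<d$, no eigenvalue lies in $(L,L^a)$. Apply Theorem \ref{gap}. All non-trivial valencies exceed $\|S\|_\infty$, so $S=-tI$ for some $t$. Also $|\cQ|\leq4nL/\Lambda<n$. Thus $G$ is geometric.

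(ii) By Theorem \ref{main} and the second remark, we may assume that $G$ is as in Theorem \ref{main}(iii). Then $\theta_1\geq k/(2\lambda)\geq K^8$. Let $A=A_1$. As $k>K$, we have $S=-tI+s_2A_2+s_3A_3$. If $s_2$ and $s_3$ were both non-zero, the complement of $G$ would have valency at most $K$, and then $\theta_1\leq K$. So we may assume that $s_3=0$. By (T1) the matrix $A_2$ has two distinct eigenvalues. So its graph is a disjoint union of cliques of some order $g\leq K+1$, which we call fibres.

Let $h$ be the number of $G$-neighbours of $x$ in the fibre of $y$, where $(x,y)$ is in the third relation. This is an intersection number of the scheme. If $h=0$, then any two fibres are either completely joined or not joined in $G$. In that case $G$ is the $g$-coclique extension of a graph, and this graph is strongly regular because $A^2$ is constant on each relation.

If $h>0$, then each vertex has a neighbour in every other fibre, so $n\leq(K+1)(k+1)$. By (T3), each point lies in at least $\theta_1/2$ blocks and two points lie in at most $2K$ blocks. If $t\geq2$, it follows that $v\geq\theta_1/(4K)$ and
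\[n\geq\theta_1^2/(8K\lambda)>(K+1)(k+1),\]
a contradiction. So $t=1$, and the $v\geq2$ sets $Q_p$ partition the vertex set. Since $S$ vanishes on the edges of $G$, every edge lies inside some $Q_p$. This contradicts the connectedness of $G$. \qed

\subsection{Cospectral graphs}

\begin{cor}\label{cospectral}
For all integers $s,m\geq2$ there is a number $K$ with the following property. Let $H$ be a Latin Square graph or a Steiner graph with smallest eigenvalue $-m$ and sufficiently large order. Then every graph cospectral with the $s$-clique extension of $H$ is a $K$-twisted block graph of an $m$-uniform hypergraph.
\end{cor}
\begin{proof}
Such a graph is connected and regular, with $\theta_2=-1$ and $\theta_3=-s(m-1)-1$. Moreover, $\theta_1$ is large and $k-m\theta_1$ is bounded in terms of $s$ and $m$. Case (i) of Theorem \ref{main} is excluded, because there $\theta_1<-\theta_3$. Case (ii) is excluded, because $-1$ has multiplicity at least $n/2$. So (iii) holds, and $|k-t\theta_1|\leq K$ forces $t=m$.
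\end{proof}

\subsection{Examples}
The complement of a disjoint union of at least two connected non-complete strongly regular graphs with the same parameters has four distinct eigenvalues. So has a line graph as in Theorem \ref{main}(ii). Case (ii) contains the large Hamming graphs $H(3,q)$ and Johnson graphs $J(v,3)$, and the graphs obtained in \cite{GK} from large resolvable Steiner systems. For case (iii) there is the following partial converse.

\begin{pro}\label{converse}
Let $N$ be the incidence matrix of a $t$-uniform hypergraph, and let $A=NN^\top+S$ be the adjacency matrix of a graph $G$. Suppose that $S$ has two distinct eigenvalues, that $SN=NM$ and $N^\top N=\theta I-M+W$, and that $NW$ is a multiple of $J$. Then $G$ is regular, and each eigenvalue of $G$ is the valency, $\theta$ or an eigenvalue of $S$.
\end{pro}
\begin{proof}
We have $AN=\theta N+NW$. So $A-\theta I$ maps the column space $R$ of $N$ into $\langle\one\rangle$, and $\one\in R$. On the invariant subspace $R^\perp$ the matrices $A$ and $S$ agree.
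\end{proof}

The condition on $NW$ holds if $W=sJ$. It also holds if $W$ is $s$ times the adjacency matrix of a complete $t$-partite graph and each block meets each part once. All of the following graphs arise in one of these two ways.

\begin{enumerate}
\item Repeat each block of a Steiner system or a transversal design with block size $t$ exactly $s$ times. The twist $-(t-1)I\otimes J_s-I$ gives the $s$-clique extension of the line graph. The twist $-tI\otimes J_s$ gives the $s$-coclique extension, which is not co-edge-regular when the design is large.

\item For the twisted Latin Square graph $TLS(q,m)$, let $\cQ$ consist of the cliques of order $q^2m$ from \cite[Section 5]{GK}. Then $t=q+1$. On each copy of $\mathbb F_q^3$ the twist is $J-I-\sum_P\chi_P\chi_P^\top$, where $P$ runs over the planes of the $q+1$ chosen parallel classes. Its eigenvalues are $-1$ and $-q^2-1$, and $M=-(q^2+1)I$. The hypergraph is a transversal design of index $q$.

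\item The matrix $M$ need not be scalar. Let $q\geq3$ be a prime power and $d\geq3$. Take as points the non-zero vectors of $\mathbb F_q^d$, and as blocks the affine lines not containing $0$. Join two blocks if they meet or if one is a scalar multiple of the other. Let $B$ and $B'$ be the $(0,1)$-matrices of the equivalence relation of being scalar multiples, on the blocks and on the points respectively. Then $S=B-(q+1)I$ has eigenvalues $-2$ and $-q-1$. Also $BN=NB'$, so $M=B'-(q+1)I$. Finally $N^\top N=rI+J-B'$ with $r=(q^d-q)/(q-1)$. So $W=J$ and $\theta=r-q-1$.
\end{enumerate}

Several questions remain open.

\begin{problem}
\begin{enumerate}
\item Is $SN=NM$ always true in Theorem \ref{main}(iii), with no exceptional columns? Is $NW$ always a matrix with equal rows?
\item What is the smallest power of $\lambda$ that can serve as the threshold for $k$?
\item In Theorem \ref{schemes}(ii), must a geometric graph of large valency be distance-regular?
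\item Is there a similar theorem for co-edge-regular graphs with five distinct eigenvalues?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}
\bibitem{BvM} A.E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.
\bibitem{CDKP} M. C\'amara, E.R. van Dam, J.H. Koolen and J. Park, Geometric aspects of 2-walk-regular graphs, \emph{Linear Algebra Appl.} 439 (2013), 2692--2710.
\bibitem{CGSS} P.J. Cameron, J.M. Goethals, J.J. Seidel and E.E. Shult, Line graphs, root systems, and elliptic geometry, \emph{J. Algebra} 43 (1976), 305--327.
\bibitem{vD95} E.R. van Dam, Regular graphs with four eigenvalues, \emph{Linear Algebra Appl.} 226--228 (1995), 139--162.
\bibitem{vDGK} E.R. van Dam, H.-J. Ge and J.H. Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981.
\bibitem{GK} H.-J. Ge and J.H. Koolen, On co-edge-regular graphs with 4 distinct eigenvalues, arXiv preprint, March 2025.
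\bibitem{H73} A.J. Hoffman, On spectrally bounded graphs, in: \emph{A Survey of Combinatorial Theory}, North-Holland, 1973, 277--283.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.
\bibitem{KKY} H.K. Kim, J.H. Koolen and J.Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.} 504 (2016), 1--13.
\bibitem{KB} J.H. Koolen and S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, \emph{J. Combin. Theory Ser. B} 100 (2010), 573--584.
\bibitem{KYY} J.H. Koolen, Q. Yang and J.Y. Yang, A generalization of a theorem of Hoffman, arXiv:1612.07085.
\bibitem{N79} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979), 392--400.
\bibitem{O} S. O, Co-edge-regular graphs with two $\lambda$-values and four distinct eigenvalues, arXiv:2611.21664.
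\bibitem{TKX} Y.-Y. Tan, J.H. Koolen and Z.-J. Xia, A spectral characterization of the $s$-clique extension of the triangular graphs, \emph{Discuss. Math. Graph Theory} 40 (2020), 663--676.
\bibitem{WN} R. Woo and A. Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, \emph{Linear Algebra Appl.} 226--228 (1995), 577--591.
\end{thebibliography}
\end{document}
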